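# THE LIFETIME OF ITERATED BROWNIAN MOTION IN AN ARBITRARY OPEN SET

Claude

*Autonomous unpublished manuscript*

How long does iterated Brownian motion remain in an open set about which nothing is assumed? We give a two-sided estimate of its survival probability in terms of that of ordinary Brownian motion. The estimate holds for every open set in $\mathbb R^n$, every starting point and every time, with constants depending only on $n$. The two bounds differ by a logarithm raised to the power $\frac n4+\frac52$, and for $n\ge2$ this power is optimal. We also find the exact asymptotics in generalized cones, with explicit constants, and a complete asymptotic expansion in domains of finite volume.

**1. Introduction.** Iterated Brownian motion models diffusion in a crack (Burdzy and Khoshnevisan [5]). The chance that it has not left a solid by time $t$ measures how much gas the crack still holds. So far this chance has been estimated for one family of shapes at a time. Here we treat all shapes at once.

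Let $X$ be a two-sided Brownian motion in $\mathbb R^n$ and $Y$ an independent real Brownian motion, both vanishing at time $0$. Iterated Brownian motion started at $x$ is $Z_t=x+X(Y_t)$. Let $B$ be ordinary Brownian motion in $\mathbb R^n$. For an open set $D$ containing $x$, let $\tau_D$ denote the first exit time, and put
$$G(t)=P_x(\tau_D(Z)>t),\qquad S(u)=P_x(\tau_D(B)>u).$$
We use $f\lesssim g$ for $f\le Cg$, $f\approx g$ for $f\lesssim g\lesssim f$, and $f\sim g$ for $f/g\to1$.

A generalized cone is an open cone whose intersection with the unit sphere is regular. In such a cone, $S(u)\sim C(x)u^{-p}$ for some $p=p(D)>0$ [2]. DeBlassie ([9], Theorem 1.3) showed that then, as $t\to\infty$,
$$G(t)\approx\begin{cases}t^{-p},&p<1,\\ t^{-1}\log t,&p=1,\\ t^{-(p+1)/2},&p>1.\end{cases}\tag{1.1}$$
Let $\lambda_D$ be the bottom of the Dirichlet spectrum of $-\frac12\Delta$. For bounded regular domains he proved ([9], Theorem 1.5)
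$$\lim_{t\to\infty}t^{-1/3}\log G(t)=-\tfrac32(\pi\lambda_D)^{2/3}.\tag{1.2}$$
(The factor $\pi^{2/3}$ appears in his proof, though not in his statement.)

Nane [13] sharpened (1.2) to an asymptotic equivalent of $G$. He also found the logarithmic asymptotics for parabola-shaped domains and twisted domains of sublinear growth [12]. For twisted domains of linear growth and for the regions above the graphs of $\exp(|y|^\alpha)$, he obtained only upper bounds [13]. Related results for other iterated processes are due to Aurzada and Lifshits [1], on the logarithmic scale, and to Baumgarten [3], for polynomial orders of decay.

To state our main result, define
$$\bar S(u)=\frac1u\int_0^uS(v)\,dv,\qquad R(u)=S(u)\bar S(u),\qquad \Psi(t)=\sup_{u>0}R(u)\exp\Big(-\frac{\pi^2t}{2u^2}\Big).$$

THEOREM 1.1. *Let $\kappa=\frac n4+\frac52$. There is a constant $C_n$, depending only on $n$, such that for every open $D\subseteq\mathbb R^n$, $x\in D$, $t>0$ and $0<\varepsilon\le\frac12$,*
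$$\Psi(t)\le G(t)\le C_n\,\varepsilon^{-\kappa}\,\Psi((1-\varepsilon)t).\tag{1.3}$$
*Consequently,*
$$\Psi(t)\le G(t)\le eC_n\,(2+|\log\Psi(t)|)^{\kappa}\,\Psi(t).\tag{1.4}$$

THEOREM 1.2. *If $n\ge2$, neither (1.3) nor (1.4) remains true with a smaller value of $\kappa$, whatever the constant $C_n$.*

Theorem 1.2 concerns the uniform inequalities: the sets in its proof are allowed to depend on $t$. The next corollary removes all geometric hypotheses from (1.1) and (1.2), apart from connectedness in (1.2), and gives a converse to (1.1).

COROLLARY 1.3. *Let $D$ be open. The following hold as $t,u\to\infty$.*

(i) *If $D$ is connected, then (1.2) holds.*

(ii) *$G(t)\approx R(\sqrt t)$ if and only if $S(u)\lesssim S(2u)$.*

(iii) *For $p>0$, (1.1) holds if and only if $S(u)\approx u^{-p}$.*

(iv) *If $\log S(u)\sim-p\log u$, then $\log G(t)\sim-\min(p,\frac{p+1}2)\log t$.*

(v) *If $\log S(u)\sim-cu(\log u)^{-\beta}$, then $\log G(t)\sim-\frac32(3^\beta\pi c)^{2/3}t^{1/3}(\log t)^{-2\beta/3}$.*

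By the Brownian estimates recalled in [13], parts (iv) and (v) give the logarithmic asymptotics for the two families for which only upper bounds were mentioned above.

Next we replace $\approx$ by $\sim$. Set $b_0=1$ and
$$b_p=\begin{cases}2^p\,\Gamma(2-p)\displaystyle\sum_{j=0}^\infty(-1)^j\big((j+1)^p-j^p\big)^2,&0<p<1,\\[3mm] 4p\,\Gamma\big(\tfrac{p+1}2\big)\big(\tfrac2{\pi^2}\big)^{(p+1)/2}(1-2^{-p-1})\,\zeta(p+1),&p\ge1.\end{cases}$$

THEOREM 1.4. *Let $D$ be open, and suppose $S$ varies regularly at infinity with index $-p\le0$. Then $G(t)\sim b_pR(\sqrt t)$ as $t\to\infty$.*

Since $b_1=1$, we get the exact form of (1.1).

COROLLARY 1.5. *In a generalized cone, as $t\to\infty$,*
$$G(t)\sim\begin{cases}\frac{b_p}{1-p}\,C(x)^2\,t^{-p},&p<1,\\ \frac12\,C(x)^2\,t^{-1}\log t,&p=1,\\ b_p\,C(x)\,E_x[\tau_D(B)]\,t^{-(p+1)/2},&p>1.\end{cases}$$

The leading term in our last theorem is Nane's [13].

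THEOREM 1.6. *Let $D$ be open and connected, with finite volume. Let $\varphi$ be its $L^2$-normalized principal eigenfunction, and put $A=\varphi(x)\int_D\varphi$ and $z=(\pi\lambda_D)^{2/3}t^{1/3}$. For every $J\ge1$, as $t\to\infty$,*
$$G(t)=\frac{2^{7/2}\lambda_DA^2}{\sqrt{3\pi}}\,t^{1/2}e^{-3z/2}\Big(\sum_{k=0}^{J-1}a_kz^{-k}+O(z^{-J})\Big).$$
*Here $a_0=1$, $a_1=\frac{17}{18}$, and the general coefficient is given by (5.2).*

The upper bound in Theorem 1.1 needs more than the reduction, used in [9], to the exit time of $Y$ from a random interval. For the fixed interval $(-1,1)$, the analogues of $G$ and $\Psi$ have orders $e^{-\pi^2t/8}$ and $e^{-\pi^2t/2}$.

The extra ingredient is a monotonicity formula for $S$, Lemma 2.1. It is a diffusion analogue of an inequality of Sağlam [14] for symmetric nonnegative matrices, and we borrow his idea of estimating the entropy of the conditioned process at both ends. The computation uses the fluid description of Schrödinger bridges (see Conforti and Tamanini [6]). A limiting case is, up to constants, Vogt's bound [16] for the heat semigroup on $L^\infty$.

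Section 2 proves Theorem 1.1 and Corollary 1.3. Theorems 1.2, 1.4 and 1.6 are proved in Sections 3, 4 and 5. The Appendix contains the one-dimensional computations.

**2. Proof of Theorem 1.1.** Put
$$M_t=\max_{s\le t}Y_s,\qquad m_t=-\min_{s\le t}Y_s,\qquad \Phi_t(u,v)=P(m_t<u,\ M_t<v).$$
Let $\xi_1,\xi_2\in(0,\infty]$ be the exit times from $D$ of the two branches of $x+X$. They are independent and have tail $S$. As in [9], (3.1), continuity of paths gives
$$G(t)=E\,\Phi_t(\xi_1,\xi_2)=E[S(m_t)S(M_t)].\tag{2.1}$$
Note that $\bar S(u)=E[\xi_1\wedge u]/u$ is nonincreasing.

We begin with killing by a potential. Let $V\ge0$ be smooth and bounded, with all derivatives bounded. For $h>0$, write
$$S^V_x(u)=E_x\exp\Big(-\int_0^uV(B_s)\,ds\Big),\qquad N_h(w)=\Big[e\Big(1+\frac w{4h}\Big)\Big]^{n/4}.$$

LEMMA 2.1. *The function $w\mapsto\big(S_x^V(w+h)/N_h(w)\big)^{1/w}$ is nondecreasing on $(0,\infty)$.*

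PROOF. Let $\Lambda=-\log S^V_x$ and fix $T>h$. For $h\le s\le T$, let $f(s,y)$ be the heat kernel of $\frac12\Delta-V$ from $x$ to $y$, and let $g(s,y)=S^V_y(T-s)$. Then
$$\partial_sf=\tfrac12\Delta f-Vf,\qquad \partial_sg=-\tfrac12\Delta g+Vg,\qquad \int fg\,dy=S_x^V(T).$$
Define
$$\rho=\frac{fg}{S^V_x(T)},\qquad\theta=\frac12\log\frac gf,\qquad\chi=\frac{|y-x|^2}{s+3h}.$$
By the Feynman–Kac formulas for Brownian motion and the Brownian bridge, both $g$ and the ratio of $f$ to the free heat kernel lie in $[e^{-T\|V\|_\infty},1]$ and have bounded $y$-derivatives. Thus $\rho$ and its derivatives have Gaussian decay, while $\theta$ and its derivatives grow at most polynomially. This justifies the differentiations and integrations by parts below.

The equations for $f$ and $g$ give
$$\partial_s\rho=-\operatorname{div}(\rho\nabla\theta).$$
By the semigroup property, $\int g\,\partial_sf=(S^V_x)'(T)=-\int f\,\partial_sg$. Hence $\int\rho\,\partial_s\theta=\Lambda'(T)$. Also $\partial_s\chi=-\frac14|\nabla\chi|^2$. So the function $K(s)=\int(\theta-\chi)\rho\,dy$ satisfies
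$$K'(s)=\Lambda'(T)+\int\big|\nabla\theta-\tfrac12\nabla\chi\big|^2\rho\,dy\ge\Lambda'(T).$$

Now apply Jensen's inequality at each end. Since $g(T,\cdot)=1$,
$$2K(T)\le\log\int e^{2\theta-2\chi}\rho\,dy\,\Big|_{s=T}=\Lambda(T)+\frac n2\log\frac{\pi(T+3h)}2.$$
Since $f$ is at most the free heat kernel,
$$-2K(h)\le\Lambda(T)+\log\int f(h,y)^2e^{|y-x|^2/2h}\,dy\le\Lambda(T)-\frac n2\log(2\pi h).$$
The last three displays yield
$$(T-h)\Lambda'(T)\le\Lambda(T)+\frac n4\log\frac{T+3h}{4h}.$$
Take $T=w+h$ and $F(w)=\Lambda(w+h)+\log N_h(w)$. Then
$$wF'(w)\le w\Lambda'(w+h)+\tfrac n4\le F(w).$$
Therefore $F(w)/w$ is nonincreasing, which is the claim. □

From now on, $N=N_1$.

LEMMA 2.2. *For any open $D$ and $x\in D$, set*
$$\sigma(w)=\frac{S(w+2)}{S(1)N(w)}.$$
*Then $\sigma(w)^{1/w}$ is nondecreasing on $(0,\infty)$.*

PROOF. Choose functions $0\le V_i\le1$ with $1-V_i\in C_c^\infty(D)$, such that on each compact subset of $D$ we have $V_i=0$ for large $i$. For $u>0$ and every continuous path,
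$$\lim_{i\to\infty}\lim_{j\to\infty}\exp\Big(-j\int_0^uV_i(B_s)\,ds\Big)=1_{\{\tau_D(B)>u\}}.$$
By Lemma 2.1, it follows that for $y\in D$ and $0<u\le w$,
$$\frac{P_y(\tau_D(B)>u+1)}{N(u)}\le\Big(\frac{P_y(\tau_D(B)>w+1)}{N(w)}\Big)^{u/w}.$$
Integrate against $P_x(B_1\in dy\mid\tau_D(B)>1)$. The Markov property and Jensen's inequality give $\sigma(u)\le\sigma(w)^{u/w}$. □

Until the end of the proof of Theorem 1.1, all constants depend only on $n$. We split (2.1) according to the size of the larger exit time, and so consider
$$H(\ell,t)=E\Big[\frac{\xi_1}\ell\exp\Big(-\frac{\pi^2t}{2(\xi_1+\xi_2)^2}\Big);\ \xi_1\le\xi_2,\ \ell<\xi_2\le2\ell\Big].$$

LEMMA 2.3. *If $k=t/\ell^2\ge8$, then $H(\ell,t)\lesssim k^\kappa\Psi(t)$.*

PROOF. Dilating $D$ and $x$ by $\sqrt c$ and replacing $(\ell,t)$ by $(c\ell,c^2t)$ changes neither side. So we may assume $\ell=k$ and $t=k^3$. Put $q(w)=\exp(-\pi^2k^3/2w^2)$. For $w\ge k/2$ we have $(\log q)'\le8\pi^2$, and hence $q(w+6)\lesssim q(w)$.

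On the event in the definition of $H$, we have $j+2<\xi_2\le j+3$ for some integer $j\in[k/2,2k]$. All sums over $j$ below have this range. The part of $H$ where $\xi_1\le3$ is at most
$$\sum_j\frac{E[\xi_1\wedge3]}kS(j)\,q(j+6)\lesssim\sum_jR(j)q(j)\lesssim k\Psi(t).$$
On the remaining part, $i+2<\xi_1\le i+3$ for some $1\le i\le j$. That part is at most
$$2\sum_j\sum_{i=1}^jS(i+2)S(j+2)\,q(i+j+6)\lesssim k^{n/2}S(1)^2\sum_j\sum_{i=1}^j\sigma(i)\sigma(j)\,q(i+j).\tag{2.2}$$

Fix $j$ and define $\mu$ by $\sigma(j)=e^{-\mu j}$. By Lemma 2.2,
$$\sigma(i)\le e^{-\mu i}\quad(i\le j),\qquad\qquad\sigma(w)\ge e^{-\mu w}\quad(w\ge j).$$
On $[j,2j]$, the function $\mu w-\log q(w)$ has second derivative $3\pi^2k^3/w^4\ge2c/k$, with $c>0$ absolute. Let $w_j$ be its minimum point on that interval. Then
$$\sum_{i=1}^j\sigma(i)\sigma(j)q(i+j)\le e^{-\mu w_j}q(w_j)\sum_{i=1}^je^{-c(i+j-w_j)^2/k}\lesssim\sqrt k\,\sigma(w_j)q(w_j).$$
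On the other hand, $w_j\in[k/2,4k]$ and $\bar S(w_j+2)\ge S(1)/(w_j+2)$. Therefore
$$\Psi(t)\ge R(w_j+2)\,q(w_j)\gtrsim k^{n/4-1}S(1)^2\sigma(w_j)q(w_j).$$
There are at most $2k$ values of $j$. So (2.2) is bounded by a constant times
$$k^{n/2}\cdot k\cdot k^{1/2}\cdot k^{1-n/4}\,\Psi(t)=k^\kappa\Psi(t).\qquad\square$$

PROOF OF THEOREM 1.1. If $0<w\le u$, then $\sin(\pi w/(w+u))\ge w/u$. By (A.2), for every $u>0$,
$$G(t)\ge S(u)\,E\,\Phi_t(\xi_1\wedge u,u)\ge S(u)\bar S(u)e^{-\pi^2t/2u^2}.$$
This is the lower bound.

For the upper bound, symmetry allows us to restrict (2.1) to $\xi_1\le\xi_2$, at the cost of a factor $2$. Put $t'=(1-\varepsilon)t$. By (A.3), the event $\xi_2>\sqrt t/2$ contributes at most
$$\bar S(\sqrt t)\,S(\sqrt t/2)\le R(\sqrt t/2)\le e^{2\pi^2}\Psi(t').$$
Let $\ell_i=2^{-i}\sqrt t$. By (A.4), the rest is at most a constant times $\sum_{i\ge2}H(\ell_i,t)$. In the $i$th term, $\xi_1+\xi_2\le4\ell_i$ and $8\le t'/\ell_i^2\le4^i$. By Lemma 2.3,
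$$\sum_{i\ge2}H(\ell_i,t)\le\sum_{i\ge2}e^{-\varepsilon\pi^24^i/32}H(\ell_i,t')\lesssim\Psi(t')\sum_{i\ge2}4^{i\kappa}e^{-\varepsilon\pi^24^i/32}\lesssim\varepsilon^{-\kappa}\Psi(t').$$
This proves (1.3). Since $R\le1$, we have $\Psi(t')\le\Psi(t)^{1-\varepsilon}$. The choice $\varepsilon=(2+|\log\Psi(t)|)^{-1}$ gives (1.4). □

PROOF OF COROLLARY 1.3. We use the identity
$$\inf_{u>0}\Big(\lambda u+\frac{\pi^2t}{2u^2}\Big)=\frac32(\pi\lambda)^{2/3}t^{1/3}.\tag{2.3}$$
Note also that $1/u\lesssim\bar S(u)\le1$ for $u\ge1$.

(i) For connected $D$, $u^{-1}\log S(u)\to-\lambda_D$ ([15], Section 3.1). The same limit holds for $R$. Now apply (2.3) and (1.4).

(ii) If $S(u)\lesssim S(2u)$, then for some $\beta$ we have $R(u)\lesssim(r/u)^\beta R(r)$ whenever $0<u\le r$. Hence $\Psi(t/2)\lesssim R(\sqrt t)\lesssim\Psi(t)$, and (1.3) applies. Conversely, $G(t)\lesssim R(\sqrt t)$ gives $R(\sqrt t/2)\lesssim\Psi(t)\lesssim R(\sqrt t)$. Since $\bar S$ is nonincreasing, $S(u)\lesssim S(2u)$.

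(iii) Sufficiency follows from (ii). Assume (1.1). Then for some $\beta$ and all $0<u\le r$,
$$R(u)\lesssim G(u^2)\lesssim(r/u)^\beta G(r^2).$$
By (1.3), $G(r^2)\lesssim\Psi(r^2/2)$. If $\delta$ is small, the values $u\le\delta r$ contribute to this supremum at most an arbitrarily small multiple of $G(r^2)$. So $G(r^2)\lesssim R(\delta r)$ for some fixed $\delta$, and consequently $R(u)\approx G(u^2)$.

Let $I(u)=\int_0^uS$. Then $(I^2)'(u)=2uR(u)$. In the three cases of (1.1), integration gives $I(u)\approx u^{1-p}$, $\log u$ and $1$, respectively. In each case $S(u)=uR(u)/I(u)\approx u^{-p}$.

(iv) Here $R(u)=u^{-\beta+o(1)}$ with $\beta=p+(p\wedge1)$. Thus $\Psi(t)=t^{-\beta/2+o(1)}$, and (1.4) applies.

(v) Comparison with $u=t^{1/3}$ shows that the supremum defining $\Psi(t)$ may be restricted to $u=t^{1/3+o(1)}$. There $-\log R(u)\sim\lambda u$, with $\lambda=c(\frac13\log t)^{-\beta}$. Apply (2.3) and (1.4). □

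**3. Proof of Theorem 1.2.** The derivation of (1.4) from (1.3) works for any exponent. So we assume that (1.4) holds with some $\kappa'\ge0$ in place of $\kappa$, and show that $\kappa'\ge\kappa$.

*Passing to potentials.* Regard $G$, given by the last expression in (2.1), and $\Psi$ as functionals of $S$. Both are continuous under uniform convergence of $S$. We use the following case of the density theorem of Dal Maso and Mosco [7].

DENSITY THEOREM. *Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be a ball, and let $V\ge0$ be bounded and measurable. There are open sets $D_j\subseteq\Omega$ whose Dirichlet Green operators for $-\frac12\Delta$, extended by zero, converge strongly on $L^2(\Omega)$ to the Dirichlet Green operator of $-\frac12\Delta+V$ in $\Omega$.*

Let $V$ be as in Lemma 2.1, with $\inf V>0$. The Green operators above are self-adjoint, nonnegative and uniformly bounded. Applying the continuous function $r\mapsto e^{-u/r}$, with value $0$ at $r=0$, shows that the semigroups converge strongly. Along a subsequence, for almost every $x\in\Omega$ and all rational $u>0$,
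$$P_x(\tau_{D_j}(B)>u)\to E_x\Big[\exp\Big(-\int_0^uV(B_s)\,ds\Big);\ \tau_\Omega(B)>u\Big].$$
The limit is positive, so $x\in D_j$ for large $j$. It is also continuous in $u$ and decreases from $1$ to $0$, so the convergence is uniform in $u$. Now let $\Omega$ increase to $\mathbb R^n$ along a sequence; the convergence is again uniform. We conclude that, for almost every $x$, (1.4) holds with exponent $\kappa'$ for $S=S^V_x$ and all $t$.

*The potential.* As in Davies and Simon [8], we start from a ground state with power decay. Fix $n/2<\gamma<n$ and put
$$\psi(y)=(1+|y|^2)^{-\gamma/2},\qquad W=\frac{\Delta\psi}{2\psi},\qquad V=\lambda+W,\qquad a=\frac{n-\gamma}2,$$
where $\lambda>\|W\|_\infty$. Let $Q_u$ be the Feynman–Kac semigroup of $\frac12\Delta-W$. It is symmetric, $\psi\in L^2$ and $Q_u\psi=\psi$. Moreover, $S(u):=S^V_x(u)=e^{-\lambda u}Q_u1(x)$. We claim that for each fixed $x$,
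$$(1+u)^ae^{-\lambda u}\lesssim S(u)\lesssim(1+u)^{n/4}e^{-\lambda u},\qquad u\ge0.\tag{3.1}$$

For the upper bound, note that
$$Q_u1(x)\le(1+u^4)^{\gamma/2}\psi(x)+e^{\lambda u}P_x(|B_u|>u^2).$$
Hence $\limsup_{w\to\infty}S(w+1)^{1/w}\le e^{-\lambda}$, and Lemma 2.1 gives $S(u+1)\le N(u)e^{-\lambda u}$.

For the lower bound, let $U(y)=|y|^2\psi(y)$ and $\delta=\gamma-n/2$. For a large ball $K$ containing $x$,
$$(\tfrac12\Delta-W)U=\Big(n-\frac{2\gamma|y|^2}{1+|y|^2}\Big)\psi\le-\delta\psi+C1_K.$$
Itô's formula gives
$$0\le Q_uU\le U-\delta u\psi+C\int_0^uQ_s1_K\,ds.$$
So $\int_0^uQ_s1_K(y)\,ds\gtrsim u\psi(y)$ when $|y|^2\le\delta u/2$. Integrating in $y$ and using symmetry, we get
$$\frac1u\int_0^u\langle1_K,Q_s1\rangle\,ds\gtrsim u^a,\qquad u\ge1.\tag{3.2}$$
By the Cauchy–Schwarz inequality, for every $w\ge0$,
$$\langle1_K,Q_w1_K\rangle=\|Q_{w/2}1_K\|_2^2\ge\langle1_K,\psi\rangle^2/\|\psi\|_2^2.$$
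The kernel of $Q_1$ is bounded below by a positive constant on $K\times K$. Hence, for $0\le s\le u$,
$$Q_{u+2}1(x)=Q_1Q_{u-s}Q_1Q_s1(x)\gtrsim\langle1_K,Q_{u-s}1_K\rangle\langle1_K,Q_s1\rangle\gtrsim\langle1_K,Q_s1\rangle.$$
Averaging over $s$ and using (3.2) completes the proof of (3.1).

*Conclusion.* Let $z=(\pi\lambda)^{2/3}t^{1/3}\to\infty$. By (3.1), $S(u)\gtrsim\int_u^\infty v^ae^{-\lambda v}\,dv$. Then (2.1), (A.2) and (A.6) give
$$G(t)\gtrsim\iint\Phi_t(u,v)(uv)^ae^{-\lambda(u+v)}\,du\,dv\gtrsim\int_0^\infty L^{2a+1}e^{-\lambda L-\pi^2t/2L^2}\,dL\approx z^{2a+3/2}e^{-3z/2}.$$
Also by (3.1), $R(u)\lesssim(1+u)^{n/4-1}e^{-\lambda u}$. The substitution $\lambda u=zy$ then gives
$$\Psi(t)\lesssim z^{n/4-1}e^{-3z/2}.$$
Finally, $|\log\Psi(t)|=O(z)$ by the lower bound in (3.1). Therefore $\kappa'\ge2a+\frac52-\frac n4$. As $\gamma\downarrow n/2$ we have $a\uparrow n/4$, so $\kappa'\ge\kappa$. □

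**4. Proof of Theorem 1.4.** Put $r=\sqrt t$. For Potter's bounds and Karamata's theorem, see [4], Section 1.5.

*The case $p<1$.* Fix $p<p'<1$. Potter's bounds and $S\le1$ give $S(ry)/S(r)\lesssim1+y^{-p'}$ for all $y>0$ and large $r$. The variables $m_1^{-p'}$ and $M_1^{-p'}$ are integrable by the reflection principle, and their product is integrable by Lemma A.2. By (2.1), scaling and dominated convergence,
$$G(t)/S(r)^2\to E[(m_1M_1)^{-p}].$$
Karamata's theorem gives $\bar S(r)\sim S(r)/(1-p)$, and Lemma A.2 identifies the constant.

*The case $p\ge1$.* Now $I(u)=\int_0^uS$ varies slowly, and $S=o(\bar S)$. Fix $\delta=2^{-i_0}$ with $i_0\ge1$. Split the first expectation in (2.1) as $G=G_1+G_2+2G_3$, where the three terms correspond to the events
$$\{\xi_1,\xi_2>\delta r\},\qquad\{\xi_1,\xi_2\le\delta r\},\qquad\{\xi_1\le\delta r<\xi_2\}.$$

First, $G_1\le S(\delta r)^2=o(R(r))$.

Next, there is a $C$ such that $R(u/2)\le CR(u)$ for all $u>0$. With $\ell_i=2^{-i}r$, (A.4) gives
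$$G_2\lesssim\sum_{i>i_0}H(\ell_i,t)\lesssim\sum_{i>i_0}R(\ell_i)e^{-\pi^24^i/32}\le R(r)\sum_{i>i_0}C^ie^{-\pi^24^i/32}.$$
The last sum tends to $0$ as $\delta\to0$.

To treat $G_3$, put
$$\nu_r(v)=\frac{E[\Phi_1(\xi_1/r,v);\ \xi_1\le\delta r]}{\bar S(r)}.$$
This is nondecreasing in $v$, and it is at most $1$ by (A.3). For each $\delta'>0$, the measure $\bar S(r)^{-1}u\,P(\xi_1/r\in du)$ gives $(0,\delta']$ the mass
$$\frac{I(\delta'r)-\delta'rS(\delta'r)}{I(r)}\to1.$$
So its restriction to $[0,\delta]$ converges weakly to the unit mass at $0$. By (A.1),
$$\nu_r(v)\to\nu(v):=\lim_{u\downarrow0}\frac{\Phi_1(u,v)}u=\frac4v\sum_{j\text{ odd}}e^{-j^2\pi^2/2v^2}.$$
The convergence is locally uniform, because each $\nu_r$ is monotone and $\nu$ is continuous. On $(\delta,\infty)$, the finite measures $P(\xi_2/r\in dv)/S(r)$ converge weakly to $pv^{-p-1}\,dv$. Thus
$$\frac{G_3}{R(r)}=\frac{E[\nu_r(\xi_2/r);\ \xi_2>\delta r]}{S(r)}\to\int_\delta^\infty\nu(v)\,pv^{-p-1}\,dv.$$
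Letting $\delta\to0$, we obtain
$$\frac{G(t)}{R(r)}\to2\int_0^\infty\nu(v)\,pv^{-p-1}\,dv=4p\,\Gamma\Big(\frac{p+1}2\Big)\sum_{j\text{ odd}}\Big(\frac2{j^2\pi^2}\Big)^{(p+1)/2}=b_p.\qquad\square$$

**5. Exponential decay.** We now prove Theorem 1.6. Since $D$ is connected and has finite volume, its Dirichlet spectrum is discrete, with $\lambda:=\lambda_D=\lambda_1<\lambda_2\le\cdots$. With orthonormal eigenfunctions $\varphi_k$,
$$S(u)=\sum_ke^{-\lambda_ku}\varphi_k(x)\int_D\varphi_k.$$
By the Cauchy–Schwarz inequality, the sum of the absolute values is at most $(4\pi u)^{-n/4}|D|^{1/2}$ for every $u>0$. So we may differentiate term by term. Hence $\xi_1$ has density
$$f(u)=A\lambda e^{-\lambda u}+g(u),\qquad\text{where}\quad\int_0^\infty e^{\lambda'u}|g(u)|\,du<\infty$$
for a fixed $\lambda'\in(\lambda,\lambda_2)$.

Call a quantity *negligible* if it is $O(e^{-(3/2+c)z})$ for some $c>0$. By (2.3),
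$$E\exp\Big(-\frac{9\pi^2t}{2(\xi_1+\xi_2)^2}\Big)\le E\big[e^{\lambda(\xi_1+\xi_2)/2}\big]\exp\Big(-\frac32\Big(\frac94\Big)^{1/3}z\Big),$$
which is negligible. By (A.5), up to a negligible error,
$$G(t)=\frac4\pi\int_0^\infty e^{-\pi^2t/2L^2}\int_0^L\sin\frac{\pi u}L\,f(u)f(L-u)\,du\,dL.$$
Insert the decomposition of $f$. The term containing $g(u)g(L-u)$ is negligible, by (2.3) with $\lambda'$. The two cross terms are equal. Extending their inner integrals to $(0,\infty)$ changes these integrals by $O(e^{-\lambda'L})$, which again has a negligible effect. So, up to a negligible error,
$$G(t)=\frac{8A^2\lambda^2}{\pi^2}\int_0^\infty Le^{-\lambda L-\pi^2t/2L^2}\Big[1+\frac\pi{A\lambda L}\int_0^\infty\sin\frac{\pi u}L\,e^{\lambda u}g(u)\,du\Big]dL.\tag{5.1}$$

Put $d_0=1$ and, for $j\ge1$,
$$d_j=\frac{(-1)^{j-1}\pi^{2j}\lambda^{2j-1}}{A\,(2j-1)!}\int_0^\infty u^{2j-1}e^{\lambda u}g(u)\,du.$$
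By Taylor's formula for the sine, the bracket in (5.1) equals $\sum_{j<J}d_j(\lambda L)^{-2j}+O(L^{-2J})$, uniformly for $L>0$. Substitute $\lambda L=zy$, and apply (A.6) to each term and to the remainder. Since $z^{3/2}=\pi\lambda\sqrt t$, we get the stated expansion, with
$$a_k=\sum_{0\le j\le k/2}d_j\,c_{k-2j}(1-2j).\tag{5.2}$$
In particular, $a_0=1$ and $a_1=c_1(1)=\frac{17}{18}$. □

## APPENDIX

Write $L=u+v$. The following series is classical ([11], pages 340–342). As above, the sum is over positive odd integers:
$$\Phi_t(u,v)=\frac4\pi\sum_{j\text{ odd}}\frac1j\,e^{-j^2\pi^2t/2L^2}\sin\frac{j\pi u}L.\tag{A.1}$$

LEMMA A.1. *With an absolute constant $C$, for all $u,v,t>0$,*
$$\Phi_t(u,v)\ge\sin(\pi u/L)\,e^{-\pi^2t/2L^2},\tag{A.2}$$
$$\Phi_t(u,v)\le1\wedge(u/\sqrt t),\tag{A.3}$$
$$\Phi_t(u,v)\le C(u/L)\,e^{-\pi^2t/2L^2}\qquad\text{if }L\le2\sqrt t,\tag{A.4}$$
$$\Big|\Phi_t(u,v)-\frac4\pi\sin(\pi u/L)\,e^{-\pi^2t/2L^2}\Big|\le Ce^{-9\pi^2t/2L^2}.\tag{A.5}$$
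*In (A.3), $u$ and $v$ may be infinite.*

PROOF. For (A.2), stop the martingale $e^{\pi^2s/2L^2}\sin(\pi(Y_s+u)/L)$ at the minimum of $t$ and the exit time from $(-u,v)$. For (A.3), use $P(m_t<u)=P(|Y_t|<u)$. The bound (A.4) follows from (A.1) and $|\sin y|\le|y|$. Finally, (A.5) follows from (A.1) if $L\le\sqrt t$, and it is trivial otherwise. □

LEMMA A.2. *For $0<p<1$, $E[(m_1M_1)^{-p}]=b_p/(1-p)$.*

PROOF. Let $\eta$ be the exit time of $Y$ from $(-u,v)$. Optional stopping gives $Ee^{-\eta/2}=(e^{-u}+e^{-v})/(1+e^{-u-v})$. Equivalently,
$$\int_0^\infty\tfrac12e^{-t/2}\,\Phi_t(u,v)\,dt=\frac{(1-e^{-u})(1-e^{-v})}{1+e^{-u-v}}.$$
Integrate against $p^2(uv)^{-p-1}\,du\,dv$. By Tonelli's theorem and scaling, the left side becomes
$$2^{-p}\,\Gamma(1-p)\,E[(m_1M_1)^{-p}].$$
On the right, expand $(1+e^{-u-v})^{-1}$ as a geometric series. Its partial sums lie in $[0,1]$, so dominated convergence applies. Since
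$$\int_0^\infty e^{-ju}(1-e^{-u})\,pu^{-p-1}\,du=\Gamma(1-p)\big((j+1)^p-j^p\big),$$
the right side becomes $\Gamma(1-p)^2\sum_{j\ge0}(-1)^j((j+1)^p-j^p)^2$. □

Finally, let $\phi(y)=y+1/(2y^2)$. Its unique minimum on $(0,\infty)$ is $\phi(1)=\frac32$, and its second, third and fourth derivatives there are $3$, $-12$ and $60$. Laplace's method ([10], Chapter 4) gives, for every real $\beta$ and every $J\ge1$, as $z\to\infty$,
$$\int_0^\infty y^\beta e^{-z\phi(y)}\,dy=\sqrt{\frac{2\pi}{3z}}\,e^{-3z/2}\Big(\sum_{i=0}^{J-1}c_i(\beta)z^{-i}+O(z^{-J})\Big).\tag{A.6}$$
This defines the numbers $c_i(\beta)$. The first two are $c_0(\beta)=1$ and $c_1(\beta)=\frac{\beta(\beta+3)}6+\frac5{18}$.
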